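\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Exact Location of Bargmann Zeros and the Tunneling Splitting in Quartic Double-Well Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The zeros of a Bargmann function are the points of phase space at which the
Husimi density vanishes. A recent numerical study reported that, for the two
lowest states of a quartic double well, these zeros condense onto the imaginary
axis as the barrier rises. Here we analyze the untruncated functions, for every
eigenstate of every even quartic potential. We prove that the $n$-th eigenstate
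has at most $2\lfloor n/2\rfloor$ zeros off the imaginary axis. Deep double
wells attain this bound, while stiff single wells have no off-axis zeros, so
the net migration is away from the axis. For the two lowest states all zeros
are imaginary at every barrier height, and the reported off-axis zeros are
artifacts of approximation. The zeros of these two states are simple and
interlace, and each nonzero one moves strictly toward the origin as the barrier
rises. Any one of them therefore determines the tunneling splitting $\Delta$.
We give an exact expression for $\Delta$ in terms of all the zeros, and an
asymptotically exact expression, including the prefactor, in terms of a single
zero.
\end{abstract}

\section{Introduction}

The Bargmann transform turns a wavefunction on the line into an entire function
on phase space \citep{bargmann}. Leboeuf and Voros proposed its zeros as a
description of eigenstates \citep{lv}. Semiclassical analysis places the zeros
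of integrable systems along anti-Stokes lines \citep{nv}, and complex zeros
have also been related to non-Gaussianity \citep{cerf}.

Recently, Kurtulush and Janowicz \citep{kj} computed the zeros of truncated
Bargmann series for the two lowest states of
$V=\frac14(x^2-a^2)^2$, with $0.5\le a\le2.3$. They found off-axis zeros at
small $a$ and mostly imaginary zeros at large $a$, and proposed this change as
a diagnostic of tunneling. They left higher states for future work. Their
study raises two questions: where are the zeros of the exact functions, and
what quantitative information about tunneling do they contain?

The closest rigorous work concerns other zero sets. Eremenko, Gabrielov and
Shapiro \citep{egs} proved that the nonreal zeros of an eigenfunction of an
even quartic potential, in the \emph{position} variable, are imaginary.
Laplace transforms with only imaginary zeros are the subject of the Lee--Yang
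theorem, proved for $\phi^4$ measures by Simon and Griffiths \citep{sg}.
Newman \citep{newman} classified the even measures that keep this property
under every Gaussian damping. For the two lowest states, the bare statement
that the Bargmann zeros are imaginary follows quickly by combining
\citep{egs} and \citep{newman}, and we do not regard it as the main novelty.
For Ising ferromagnets, the first Lee--Yang zero moves inward as a coupling
grows \citep{cjn}. In the Curie--Weiss model the principal zeros all move
inward, but in general a higher zero can move outward \citep{hjn}.

We answer both questions by viewing the Bargmann transform as a heat flow and
following the position-space zeros along it. This gives a sharp bound for
every eigenstate (Theorem~\ref{thm:all}), interlacing and monotone motion of
every zero of the lowest doublet (Theorem~\ref{thm:doublet}), and formulas for
the splitting (Theorem~\ref{thm:split}). To our knowledge these results are
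new. No numerical computation is used.

Section~\ref{sec:theory} fixes notation and states the known facts we need.
Section~\ref{sec:methods} develops the heat-flow tools, and
Section~\ref{sec:results} states and proves the theorems, with two asymptotic
calculations deferred to the appendices. Section~\ref{sec:discussion} compares
the results with \citep{kj}, and Section~\ref{sec:conclusion} concludes.

\section{Theoretical background}
\label{sec:theory}

\subsection{Hamiltonians and units}

With $\hbar$ and the mass set to one, let
\begin{equation}
 \hat H=-\tfrac12\partial_x^2+\lambda x^4+\mu x^2,
 \qquad \lambda>0,\quad \mu\in\R,\qquad \kappa=\sqrt{2\lambda}.
\end{equation}
The eigenvalues are $E_0<E_1<\cdots$, and $\Delta=E_1-E_0$. The real
eigenfunctions $\psi_n$ are taken positive for large positive $x$. For $\mu<0$
we write $\mu=-2\lambda a^2$. The potential is then $\lambda(x^2-a^2)^2$ up to
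a constant, and each well has frequency $\omega=2\kappa a$. The double well of
\citep{kj} is the case $\lambda=\frac14$, and its anharmonic oscillator is the
case $\mu=\frac12$.

\subsection{The Bargmann representation}

Let $\phi_k$ be the Hermite functions and $H_k$ the Hermite polynomials. If
$\psi_n=\sum_kc_k\phi_k$, its Bargmann function is \citep{bargmann}
\begin{equation}
 B_n(z)=\sum_k\frac{c_kz^k}{\sqrt{k!}}=e^{-z^2/2}G_n(z),\qquad
 G_n(z)=\pi^{-1/4}\!\int_\R e^{\sqrt2zx-x^2/2}\psi_n(x)\,dx .
 \label{eq:B}
\end{equation}
Another choice of reference frequency amounts to rescaling $\lambda$ and
$\mu$. In terms of the heat flow
\[
 T_tf(\xi)=(2\pi t)^{-1/2}\int_\R e^{-(\xi-x)^2/2t}f(x)\,dx,\qquad \xi\in\C,
\]
we have
\begin{equation}
 B_n(z)=\sqrt2\,\pi^{1/4}e^{z^2/2}\,(T_1\psi_n)(\sqrt2z).
 \label{eq:heat}
\end{equation}
The operator $T_t$ is injective on $L^2(\R)$. By Cauchy--Schwarz, convergence
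$f_m\to f$ in $L^2$ implies $T_tf_m(\xi)\to T_tf(\xi)$ locally uniformly in
$(t,\xi)\in(0,\infty)\times\C$.

\subsection{Zeros and factorization}

Throughout, ``the axis'' is the imaginary axis, and $N(f)$ is the number of
zeros of $f$ off it, counted with multiplicity. We call an entire function
\emph{symmetric} if a nonzero constant multiple of it is real on the axis. Its
zeros are then invariant under $\xi\mapsto-\bar\xi$. Real functions of definite
parity are symmetric, and $T_t$ preserves symmetry.

We use the following known facts.
\begin{itemize}
\item[(F1)] $\psi_n$ is entire of order $3$ and has parity $(-1)^n$. Its zeros
are simple, and exactly $n$ are real. As $x\to+\infty$,
$\psi_n(x)\sim Cx^{-1}\exp(-\kappa x^3/3-\mu x/\kappa)$ with $C>0$
\citep{sibuya}.
\item[(F2)] Every nonreal zero of $\psi_n$ is imaginary
\citep[Theorem~1]{egs}.
\item[(F3)] Fix $n$ and $\lambda$. As $\mu\to+\infty$, the normalized
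eigenfunction $\psi_n$, written in the variable $s=(2\mu)^{1/4}x$, tends to
$\phi_n$ in $L^2$. As $a\to\infty$, the $n$-th level of $\lambda(x^2-a^2)^2$ is
$\omega(\lfloor n/2\rfloor+\frac12+o(1))$, and the normalized restriction of
$\psi_n$ to $x>0$, written in $s=\sqrt\omega(x-a)$, tends to
$\phi_{\lfloor n/2\rfloor}$ in $L^2$. This is the harmonic approximation
\citep{simon70,simon83}.
\end{itemize}

By (F1), (F2) and Hadamard's theorem in the variable $x^2$,
\begin{equation}
 \psi_n(x)=P_n(x)\,e^{-\beta x^2}\prod_{k\ge1}\Big(1+\frac{x^2}{u_k}\Big)e^{-x^2/u_k},
 \qquad 0<u_1<u_2<\cdots .
 \label{eq:had}
\end{equation}
Here $\beta$ is real, $\sum u_k^{-2}<\infty$, and $P_n$ is a polynomial of
degree $n$ whose roots are the real nodes. Keeping $m$ factors gives
\begin{equation}
 \psi_n^{(m)}=Q_m(x)e^{-\beta_mx^2},\qquad
 Q_m=P_n\prod_{k\le m}\Big(1+\frac{x^2}{u_k}\Big),\qquad
 \beta_m=\beta+\sum_{k\le m}\frac1{u_k}.
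 \label{eq:approx}
\end{equation}
If $\beta_m$ had a finite limit $\beta_\infty$, then
$|\psi_n|\ge|P_n|e^{-\beta_\infty x^2}$ on $\R$, contrary to (F1). So the
product is infinite and $\beta_m\to\infty$. Since $(1+s)e^{-s}\le1$ for
$s\ge0$, the functions $|\psi_n^{(m)}|$ decrease with $m$ on $\R$. Dominated
convergence gives $\psi_n^{(m)}\to\psi_n$ in $L^2$. Note that
$N(Q_m)=2\lfloor n/2\rfloor$.

\section{Methods}
\label{sec:methods}

\subsection{Zeros under the heat flow}

Along the axis, $T_t$ acts as the backward heat flow. The three lemmas of this
subsection adapt classical properties of that flow, which go back to P\'olya
and de~Bruijn \citep{debruijn,csv}. We include proofs because we need a
localized form.

\begin{lemma}\label{lem:local}
Let $F(t,\xi)$ be holomorphic near $(t_0,iy_0)$, with $t_0,y_0$ real. Suppose
that $\partial_tF=\frac12\partial_\xi^2F$, that $F$ is real for real $t$ and
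imaginary $\xi$, and that $F(t_0,\cdot)$ has a zero of order $r$ at $iy_0$. For
$t$ slightly above $t_0$, the $r$ nearby zeros lie on the axis. If $r\ge2$,
then for $t$ slightly below $t_0$ some of them lie off it.
\end{lemma}

\begin{proof}
The function $U(t,y)=F(t,iy)$ satisfies
$\partial_t^j\partial_y^kU=(-\frac12)^j\partial_y^{2j+k}U$. Taylor's formula
therefore gives, for some $C\ne0$,
\[
 \varepsilon^{-r}U(t_0\pm\varepsilon^2,y_0+\varepsilon\eta)
 \longrightarrow C\,e^{\mp\partial_\eta^2/2}\eta^r
 \qquad(\varepsilon\to0),
\]
locally uniformly in $\eta$. With the upper sign the limit is a multiple of
$H_r(\eta/\sqrt2)$, whose $r$ roots are real and simple. With the lower sign it
is a multiple of $H_r(i\eta/\sqrt2)$, which has nonreal roots if $r\ge2$. Both
claims follow from Hurwitz's theorem and the reality of $U$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $f=Qe^{-\beta x^2}$, with $Q$ a symmetric polynomial and $\beta\ge0$. Then
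$N(T_tf)$ is nonincreasing for $t\ge0$. So is the number of off-axis zeros in
$|\xi|>R$, on any time interval during which no zero lies on $|\xi|=R$.
\end{lemma}

\begin{proof}
Completing the square gives, with $\gamma=1+2\beta t$,
\begin{equation}
 T_tf(\xi)=\gamma^{-1/2}e^{-\beta\xi^2/\gamma}\,
 \big(e^{t\partial^2/2\gamma}Q\big)(\xi/\gamma).
 \label{eq:gauss}
\end{equation}
So there are exactly $\deg Q$ zeros, and they move continuously. An off-axis
zero stays off the axis at nearby times. By Lemma~\ref{lem:local}, a zero on
the axis stays on it at slightly later times. Each of the two counts is thus
constant just after any given time, and at least as large just before it.
Such a function is nonincreasing.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $f\ne0$ be symmetric and an $L^2$ limit of functions as in
Lemma~\ref{lem:count} with $N(Q)\le r$. Then $N(T_tf)\le r$ for all $t>0$. If
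$r=0$, all zeros of $T_tf$ are simple.
\end{lemma}

\begin{proof}
The bound follows from Lemma~\ref{lem:count} and Hurwitz's theorem. If $r=0$,
a multiple zero would give an off-axis zero at a slightly earlier time, by
Lemma~\ref{lem:local}.
\end{proof}

\subsection{Comparing two zero sets}

The next lemma uses the Hermite--Kakeya pencil argument, in the way familiar
from finite free convolution (see, for example, \citep{mmp}).

\begin{lemma}\label{lem:order}
Let $f=x^pe^{-\beta x^2}\prod_{k=1}^m(x^2+u_k)$, with $p\in\{0,1\}$,
$\beta\ge0$ and all $u_k>0$. Write the zeros of $\xi^{-p}T_tf(\xi)$ as
$\pm i\sqrt{U_j}$, with $U_1\le\dots\le U_m$. Then every $U_j$ is a
nondecreasing function of every $u_k$.
\end{lemma}

\begin{proof}
By \eqref{eq:gauss} we may take $\beta=0$. Single out one factor,
$f=(x^2+s)g$, and allow $s$ to be any real number. Then
\[
 T_tf(\xi)=\xi^p\big[A_1(w)+sA_0(w)\big],\qquad w=\xi^2,
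\]
where $A_1$ and $A_0$ are real monic polynomials of degrees $m$ and $m-1$.
Since $N(f)\le2$, Lemma~\ref{lem:count} gives $N(T_tf)\le2$. A nonreal root $w$
and its conjugate would give four off-axis zeros. Hence $A_1+sA_0$ has only
real roots for every real $s$. So does $A_0$, because $N(g)=0$.

It follows that $A_1/A_0$ is holomorphic and never real in the upper
half-plane. As $A_1/A_0\sim w$ at infinity, it maps that half-plane into
itself. It therefore increases from $-\infty$ to $+\infty$ on each real
interval cut out by its poles. The roots of $A_1+sA_0$ are the common roots of
$A_0$ and $A_1$, which are fixed, and the solutions of $A_1/A_0=-s$, which
decrease with $s$. These roots are the numbers $-U_j$.
\end{proof}

To apply this to two eigenfunctions, we need approximants with the same
Gaussian factor.

\begin{lemma}\label{lem:common}
Let $f$ and $g$ be ground or first-excited states with the same $\lambda$, and
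possibly different $\mu$. Let $(\beta,u_k)$ and $(\tilde\beta,v_k)$ be their
data in \eqref{eq:had}, and $Q_m,\tilde Q_m$ their polynomials in
\eqref{eq:approx}. If $u_k\le v_k$ for all $k$, then
\[
 Q_me^{-\tilde\beta_mx^2}\to f,\qquad \tilde Q_me^{-\tilde\beta_mx^2}\to g
\]
pointwise and in $L^2$.
\end{lemma}

\begin{proof}
As $x\to+\infty$, \eqref{eq:had} gives
\[
 \frac1{x^2}\ln\frac{f(x)}{g(x)}
 =o(1)+\tilde\beta-\beta-\sum_k\int_{1/v_k}^{1/u_k}\frac{x^2r}{1+x^2r}\,dr .
\]
The left side tends to zero by (F1). Monotone convergence yields
$\tilde\beta-\beta=\sum_k(u_k^{-1}-v_k^{-1})$. Thus $\tilde\beta_m-\beta_m$
decreases to zero, and dominated convergence applies.
\end{proof}

\section{Results}
\label{sec:results}

\subsection{Zero sets of all eigenstates}

\begin{theorem}\label{thm:all}
Let $\lambda>0$ and $n\ge0$.
\begin{itemize}
\item[(a)] For every $\mu\in\R$, $B_n$ has at most $2\lfloor n/2\rfloor$ zeros
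off the imaginary axis.
\item[(b)] For every $\mu\in\R$, $B_n$ has infinitely many zeros on the axis.
The $k$-th one above the origin has height
$\lambda^{1/6}(3\pi k/2)^{2/3}(1+o(1))$ as $k\to\infty$.
\item[(c)] If $\mu$ is positive and large enough, then $N(B_n)=0$. If $a$ is
large enough, then $N(B_n)=2\lfloor n/2\rfloor$, and the off-axis zeros are
\[
 z=\pm\tfrac1{\sqrt2}\big[a+i\sqrt\omega\,(h+o(1))\big]\qquad(a\to\infty),
\]
where $h$ runs over the roots of $H_{\lfloor n/2\rfloor}$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) follows from \eqref{eq:heat} and Lemma~\ref{lem:limit}, applied to
the approximants \eqref{eq:approx}.

For (b), (F1) gives
$|G_n(z)|\le C\int e^{\sqrt2|zx|}|\psi_n|\,dx\le Ce^{C|z|^{3/2}}$. Since
$\psi_n$ is eventually positive, Laplace's method gives, as $z\to+\infty$,
\[
 \ln G_n(z)\sim\max_{x>0}\big(\sqrt2zx-\kappa x^3/3\big)
 =\tfrac{2\sqrt2}3\lambda^{-1/4}z^{3/2}.
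\]
Divide out the zeros at the origin and off the axis, which are finite in
number by (a). What remains has order $\rho=3/4$ in $w=z^2$, so it is a
constant times $g(w)=\prod_k(1+w/w_k)$ with $w_k>0$. The Valiron--Titchmarsh
theorem \citep{titchmarsh} states that, for such a product with $0<\rho<1$,
the relation $\ln g(r)\sim\pi\delta r^\rho/\sin\pi\rho$ implies
$\#\{k:w_k\le r\}\sim\delta r^\rho$. Here $\delta=2/(3\pi\lambda^{1/4})$, which
gives (b).

Part (c) is proved in Appendix~\ref{app:limits}.
\end{proof}

In particular, $B_0$ and $B_1$ have only imaginary zeros. By symmetry, $B_2$
and $B_3$ have at most one pair of off-axis zeros, and that pair is real. The
proof of (b) also shows that, for $p=0,1$,
\begin{equation}
 B_p(z)=C_p\,z^pe^{-z^2/2}\prod_{y>0:\,B_p(iy)=0}\Big(1+\frac{z^2}{y^2}\Big),
 \label{eq:product}
\end{equation}
so the zeros determine these states up to normalization.

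\subsection{Zero migration across the tunneling transition}

\begin{theorem}\label{thm:doublet}
Let $\lambda>0$ and $\mu\in\R$.
\begin{itemize}
\item[(a)] The zeros of $B_0B_1$ are simple. They are $0$ and $\pm iy_j$, with
$0<y_1<y_2<\cdots$. Those with odd $j$ belong to $B_0$. The origin and those
with even $j$ belong to $B_1$.
\item[(b)] Every $y_j$ is a real-analytic, strictly increasing function of
$\mu$. In the double well, every $y_j$ thus decreases strictly with $a$.
\item[(c)] If $\Re c\ne0$, all zeros of $B_0+cB_1$ lie in the half-plane
$(\Re c)(\Re z)<0$. If $\Re c=0$, they all lie on the axis.
\end{itemize}
\end{theorem}

\begin{proof}
The real functions $\varphi_p(y)=i^{-p}\psi_p(iy)$, $p=0,1$, solve
\begin{equation}
 \varphi_p''+2(\lambda y^4-\mu y^2-E_p)\varphi_p=0 .
 \label{eq:imag}
\end{equation}
On the real line, integrating the Wronskian of $\psi_0$ and $\psi_1$ gives
\begin{equation}
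 (\psi_0\psi_1'-\psi_1\psi_0')(x)=2\Delta\int_x^\infty\psi_0\psi_1>0
 \qquad(x\ge0).
 \label{eq:wronskian}
\end{equation}
So $\psi_1/\psi_0$ is positive and strictly increasing for $x>0$.

(a) We first prove interlacing in position space. Let $\sqrt{u_k}$ and
$\sqrt{v_k}$ be the positive zeros of $\varphi_0$ and $\varphi_1$, and put
$v_0=0$. Since $E_0<E_1$, Sturm's comparison theorem places some $u_l$ in each
interval $(v_{k-1},v_k)$. Hence $u_k<v_k$, and Lemma~\ref{lem:common} gives
\[
 \frac{\psi_1(x)}{\psi_0(x)}
 =Cx\lim_{m\to\infty}\prod_{k\le m}\frac{1+x^2/v_k}{1+x^2/u_k}.
\]
Suppose that $u_{K+1}\le v_K$ for some $K$. Then $u_{k+1}\le v_k$ for all
$k\ge K$. Pairing $v_k$ with $u_{k+1}$ for these $k$, and using $v_m\to\infty$,
we get
\[
 \frac{\psi_1(x)}{\psi_0(x)}
 \le Cx\,\frac{\prod_{k<K}(1+x^2/v_k)}{\prod_{k\le K}(1+x^2/u_k)}=O(1/x).
\]
This is impossible for a positive increasing function. Therefore
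$u_1<v_1<u_2<v_2<\cdots$.

Now let $c$ be real, and let $Q_m,\tilde Q_m$ be the polynomials of
$\psi_0,\psi_1$. The real polynomials $Q_m(iy)$ and $-i\tilde Q_m(iy)$ have
degrees $2m$ and $2m+1$ and interlacing real roots. Every real combination of
them is therefore real-rooted, so $N(\tilde Q_m+icQ_m)=0$. By
Lemmas~\ref{lem:common} and~\ref{lem:limit}, the function $B_1+icB_0$ has only
simple zeros, all on the axis. The same is true of $B_0$.

Thus no nontrivial real combination of $B_0(iy)$ and $-iB_1(iy)$ has a multiple
zero. Their Wronskian then never vanishes for real $y$, so their zeros
alternate strictly. Since $B_1(0)=0$, this proves (a).

(b) Fix $p$ and let $\mu<\mu'$. The energy $E_p$ increases with $\mu$, so the
coefficient in \eqref{eq:imag} decreases. The condition at $y=0$ is the same
for both parameters. By Sturm's theorem, the $k$-th positive zero of
$\varphi_p$ is smaller at $\mu$ than at $\mu'$, for every $k$.

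Lemma~\ref{lem:common} now supplies approximants of the two eigenfunctions
with a common Gaussian factor. Apply Lemma~\ref{lem:order} to them, moving one
root at a time, and let $m\to\infty$. Hurwitz's theorem gives
$y_j(\mu)\le y_j(\mu')$ for all $j$.

The eigenfunction depends analytically on $\mu$ in $L^2$, because $x^2$ is a
relatively bounded perturbation and the eigenvalue is simple \citep{kato}. As
the zeros are simple, $y_j$ is real-analytic. It is not constant, since
$y_j\to0$ as $a\to\infty$ by \eqref{eq:Lambda} below, whose proof does not use
(b). A nonconstant, nondecreasing analytic function is strictly increasing.

(c) The case $\Re c=0$ was settled in the proof of (a). That case shows that
$B_1/B_0$ is holomorphic and omits $i\R$ in the half-plane $\Re z>0$. By
\eqref{eq:B} it is positive for $z>0$, and it is odd. So $\Re(B_1/B_0)$ has the
sign of $\Re z$ off the axis, while on the axis the ratio is imaginary or
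infinite. The zeros of $B_0+cB_1$ solve $B_1/B_0=-1/c$, which proves (c).
\end{proof}

Part (c) describes the tunneling oscillation itself. In the state
$\psi_0+e^{-i\Delta t}\psi_1$, the mean position is a positive multiple of
$\cos\Delta t$. All of its zeros lie on the side of the axis opposite to the
mean position. They cross the axis simultaneously, twice per period.

\subsection{The tunneling splitting from the zeros}

Let $e_1$ and $e_2$ be the first two elementary symmetric functions of the
numbers $y_j^{-2}$ with $j$ odd. Define $e_1'$ and $e_2'$ in the same way with
$j$ even. These sums converge by Theorem~\ref{thm:all}(b).

\begin{theorem}\label{thm:split}
Fix $\lambda>0$ and $j\ge1$.
\begin{itemize}
\item[(a)] For every $\mu\in\R$,
\begin{equation}
 \Delta=1+(\mu-\tfrac12)(3e_1'-e_1)+6\lambda(5e_2'-e_2).
 \label{eq:sumrule}
\end{equation}
\item[(b)] As $\mu$ ranges over $\R$, $\Delta$ is a strictly increasing
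function of $y_j$.
\item[(c)] Put $\Lambda=1+\pi j\sqrt\lambda/y_j$ and
$\Omega=\sqrt{1+\omega^2}$. As $a\to\infty$,
\begin{equation}
 \Lambda=\Omega-\frac{8\lambda}{\Omega^2}+O(\Omega^{-3})
 \label{eq:Lambda}
\end{equation}
and
\begin{equation}
 \Delta=\sqrt{\frac2{\pi\lambda}}\;\Lambda^{5/2}
 \exp\Big(-\frac{\Lambda^3}{12\lambda}+\frac\Lambda{8\lambda}-2\Big)
 \big(1+O(\Lambda^{-1})\big).
 \label{eq:law}
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $M_k=\int x^ke^{-x^2/2}\psi_p\,dx$. Pairing $\hat H\psi_p=E_p\psi_p$
with $\phi_p$ gives
\[
 E_p=p+\tfrac12+(\mu-\tfrac12)\frac{M_{p+2}}{M_p}+\lambda\frac{M_{p+4}}{M_p}.
\]
Compare the Taylor coefficients of $G_p$ in \eqref{eq:B} and
\eqref{eq:product}. For $p=0$ this gives $M_2/M_0=e_1$ and $M_4/M_0=6e_2$. For
$p=1$ it gives $M_3/M_1=3e_1'$ and $M_5/M_1=30e_2'$. Subtracting the two
energies yields \eqref{eq:sumrule}.

(b) Normalize both states. Since $\psi_1/\psi_0$ is strictly increasing,
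$\psi_1^2-\psi_0^2$ changes sign exactly once on $x>0$, from negative to
positive, at some $x_*$. By the Hellmann--Feynman formula,
\[
 \frac{d\Delta}{d\mu}=\int_\R(x^2-x_*^2)(\psi_1^2-\psi_0^2)\,dx>0 .
\]
Combine this with Theorem~\ref{thm:doublet}(b).

(c) Appendix~\ref{app:deep} proves \eqref{eq:Lambda}. It also recovers the
known instanton formula \citep{harrell,garg} in the form
\begin{equation}
 \Delta=\sqrt{\frac2{\pi\lambda}}\;\omega^{5/2}e^{-\omega^3/(12\lambda)}
 \big(1+O(a^{-1})\big).
 \label{eq:instanton}
\end{equation}
From \eqref{eq:Lambda} we have $\Lambda^3=\Omega^3-24\lambda+O(\Omega^{-1})$.
Hence
\[
 \omega^3=\Omega^3-\tfrac32\Omega+O(\Omega^{-1})
 =\Lambda^3-\tfrac32\Lambda+24\lambda+O(\Lambda^{-1}).
\]
Substitution in \eqref{eq:instanton} gives \eqref{eq:law}.
\end{proof}

For the double well of \citep{kj}, the leading ground-state zero $iy_1$
therefore gives
\[
 \Delta\sim\sqrt{8/\pi}\;\Lambda^{5/2}e^{-\Lambda^3/3+\Lambda/2-2},
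 \qquad \Lambda=1+\frac\pi{2y_1}.
\]

\section{Discussion}
\label{sec:discussion}

\subsection{Origin of the apparent condensation}

By Theorem~\ref{thm:all}, the off-axis points reported in \citep{kj} for the
anharmonic and double-well states are not zeros of $B_0$ or $B_1$. They belong
to the approximating polynomials only. The truncation test in that paper, as
described, could not detect this. Taylor coefficients below $10^{-4}$ times
the largest one are discarded there before root-finding, and a normalized
state has $|c_k|/\sqrt{k!}<10^{-9}$ for $k\ge20$. As long as the largest
coefficient exceeds $10^{-5}$, raising the cutoff beyond $20$ leaves the
polynomial unchanged.

Theorem~\ref{thm:doublet} suggests why a condensation was seen. A truncated
series is reliable only near the origin. As $a$ grows, the true zeros slide
inward along the axis, so more of them enter the reliable region. The
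diagnostic proposed in \citep{kj} thus survives in a different form: the
information about tunneling lies in the heights of the zeros.

Sign alternation of the Fock coefficients does not explain the imaginary
zeros. If the $c_{2k}$ alternated throughout, all terms of $B_0(iy)$ would have
the same sign, and $B_0$ would have no imaginary zero at all. The cause is the
position-space property (F2), which the heat flow carries over to phase space.

\subsection{Limitations}

The restriction to quartic potentials cannot simply be dropped. The ground
state $\psi$ of the potential $x^6$ has zeros off both coordinate axes
\citep[Section~1]{egs}. By scaling, the Bargmann zeros for $\varepsilon x^6$
are dilates of the zeros of $T_t\psi$ with $t=\varepsilon^{1/4}$. Since $\psi$
decays in horizontal strips, $T_t\psi\to\psi$ locally uniformly as $t\to0$. So
the ground state of $\varepsilon x^6$ has off-axis Bargmann zeros for small
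$\varepsilon$.

For $n\ge2$ we have found $N(B_n)$ at both ends of the parameter range, but we
have not shown that it is monotone in between. The error constant in
\eqref{eq:law} is not explicit, so at moderate barriers the exact formula
\eqref{eq:sumrule} is the one to use. Asymmetric and multi-mode systems are
not treated.

\section{Conclusion}
\label{sec:conclusion}

In an even quartic potential, the $n$-th eigenstate has at most
$2\lfloor n/2\rfloor$ Bargmann zeros off the imaginary axis, and this bound is
attained in deep double wells. The zeros of the lowest doublet are on the axis
at every barrier height. They interlace and contract monotonically as the
barrier rises. Each of them determines the tunneling splitting, which in the
deep-well regime is given by the explicit law \eqref{eq:law}.

\appendix

\section{Stiff and deep wells: proof of Theorem~\ref{thm:all}(c)}
\label{app:limits}

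\textit{Stiff single well.} In the variable $s=(2\mu)^{1/4}x$, the operator
$T_1$ becomes $T_\nu$ with $\nu=\sqrt{2\mu}$. The Hermite generating function
shows that $T_\tau\phi_n$ has exactly $n$ zeros, namely $\sqrt{1-\tau^2}\,h$
with $H_n(h)=0$. Choose $R$ so that they lie in $|\xi|<R$ for all
$\tau\in[\frac12,2]$.

Let $f$ be the normalized approximant \eqref{eq:approx}, in the variable $s$.
By (F3), $f$ is as close to $\phi_n$ in $L^2$ as we wish, once $\mu$ is large
and then $m$ is large. By Rouch\'e's theorem, $T_\tau f$ then has exactly $n$
zeros in $|\xi|<R$ and none on $|\xi|=R$, for all $\tau\in[\frac12,2]$.

At $\tau=\frac12$ these zeros are close to the real points $\sqrt3h/2$. So
$2\lfloor n/2\rfloor$ of them are off the axis, which exhausts the bound of
Lemma~\ref{lem:count}. Hence no off-axis zero lies in $|\xi|>R$. By the same
lemma, this remains true at $\tau=2$. At that time the $n$ inner zeros are
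close to the distinct points $i\sqrt3h$, so by symmetry they lie on the axis.
Thus $N(T_2f)=0$, and $N(T_\nu f)=0$ for $\nu\ge2$. Letting $m\to\infty$ gives
$N(B_n)=0$.

\medskip\noindent
\textit{Deep double well.} Put $l=\lfloor n/2\rfloor$ and
$g(s)=C\psi_n(a+s/\sqrt\omega)$, normalized in $L^2(I)$ with
$I=(-a\sqrt\omega,\infty)$. Then $-\frac12g''+vg=\mathcal Eg$, where
$\mathcal E$ stays bounded by (F3), and
\[
 v(s)=\frac{s^2}2\Big(1+\frac s{2a\sqrt\omega}\Big)^2\ge\frac{s^2}8
 \qquad\text{on }I .
\]
Multiply the equation by $e^{2\vartheta}g$, with $\vartheta=\min(s^2/8,L)$, and
integrate over $I$. The boundary term vanishes by parity, and we obtain the
Agmon inequality
\[
 \int_I\big(v-\mathcal E-\tfrac12\vartheta'^2\big)e^{2\vartheta}g^2\,ds\le0 .
\]
Here $v-\frac12\vartheta'^2\ge3s^2/32$. Letting $L\to\infty$ shows that
$\int_Ie^{s^2/4}g^2\,ds$ is bounded uniformly in $a$.

Up to a nonvanishing factor, $T_1\psi_n(a+\sqrt\omega\zeta)$ equals
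\[
 \int_\R e^{\zeta s-s^2/2\omega}g(s)\,ds .
\]
Let $\zeta$ range over a compact set. Outside $I$ we have
$|s|/\omega\ge a/\sqrt\omega\to\infty$, so the kernel is at most $e^{-|s|}$ in
modulus. That part of the integral tends to zero by Cauchy--Schwarz. By (F3)
and the weighted bound, the part over $I$ converges uniformly to
\[
 \int_\R e^{\zeta s}\phi_l(s)\,ds=\text{const}\cdot e^{\zeta^2/2}H_l(i\zeta).
\]
Hurwitz's theorem gives $l$ zeros at $\zeta=i(h+o(1))$, with $H_l(h)=0$. They
are off the axis because $\sqrt\omega=o(a)$. Parity gives $l$ more, and by
Theorem~\ref{thm:all}(a) there are no others. \qed

\section{Deep-well asymptotics: proof of \eqref{eq:Lambda} and \eqref{eq:instanton}}
\label{app:deep}

In this appendix the potential is $\lambda(x^2-a^2)^2$, $x\ge0$ and
$p\in\{0,1\}$. Constants may depend on $\lambda$ and $j$, but not on $a$.

\medskip\noindent
\textit{Comparison function.} We use the leading WKB function, which also
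serves as the trial function in \citep{flz}:
\[
 \chi(x)=\frac{e^{-\Phi(x)}}{x+a},\qquad
 \Phi(x)=\frac\kappa3(x-a)^2(x+2a),\qquad
 S=2\Phi(0)=\frac{\omega^3}{12\lambda}.
\]
Differentiation gives $\hat H\chi=[\omega/2-(x+a)^{-2}]\chi$. Cut $\chi$ off
smoothly on $[0,1]$, where it is exponentially small, and extend it evenly or
oddly. This shows that each parity sector has an eigenvalue within $O(a^{-2})$
of $\omega/2$. By (F3), these eigenvalues are $E_0$ and $E_1$.

Write $\psi_p=\chi f_p$, normalized by $f_p(a)=1$. By (F1),
$M=\sup f_p$ is finite. The Wronskian $W=\chi^2f_p'=\chi\psi_p'-\psi_p\chi'$
vanishes at infinity and satisfies
\[
 W'=\big[\omega-2E_p-2(x+a)^{-2}\big]\chi^2f_p=O(a^{-2}M)\,\chi^2 .
\]
If $0\le t\le x\le a$ or $a\le x\le t$, then
\[
 \Phi(t)-\Phi(x)\ge\tfrac\kappa2\big(|x^2-a^2|\,|t-x|+a|t-x|^2\big),
 \qquad \frac{x+a}{t+a}\le2 .
\]
Consequently $\chi(x)^{-2}\int_0^x\chi^2$ for $x\le a$, and
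$\chi(x)^{-2}\int_x^\infty\chi^2$ for $x\ge a$, are at most
$C\min\{1,|x^2-a^2|^{-1}\}$. This bound has integral $O(a^{-1}\ln a)$ over
$x\ge0$.

Integrate $W'$ from $0$ when $x\le a$ and from $\infty$ when $x\ge a$. Then
integrate $f_p'=W/\chi^2$ from $a$. Uniformly in $x\ge0$, this gives
\begin{equation}
 f_p(x)=1-W(0)J(x)+O(\epsilon M),\qquad
 J(x)=\int_{\min(x,a)}^a\chi^{-2},\qquad \epsilon=\frac{\ln a}{a^3}.
 \label{eq:f}
\end{equation}
Since $2\Phi=S-2\kappa a^2x+\frac23\kappa x^3$, Laplace's method at the
endpoint and direct differentiation give
\[
 J(0)=\frac{e^S}{2\kappa}\big(1+O(a^{-3})\big),\qquad
 \chi(0)\chi'(0)=\kappa e^{-S}\big(1+O(a^{-3})\big).
\]

For $p=1$ we have $f_1(0)=0$, so $W(0)J(0)=1+O(\epsilon M)$. For $p=0$ we have
$W(0)=-f_0(0)\chi(0)\chi'(0)$, so $W(0)J(0)=-\frac12f_0(0)+O(\epsilon M)$.
Equation \eqref{eq:f} at $x=0$ then gives $f_0(0)=2+O(\epsilon M)$. In both
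cases $M\le2+O(\epsilon M)$, so $M\le3$ for large $a$. Therefore
\begin{equation}
 f_p(x)=1+(-1)^p\frac{J(x)}{J(0)}+O(\epsilon).
 \label{eq:fp}
\end{equation}
For $x\ge a/2$ the middle term is exponentially small, so $f_p=1+O(\epsilon)$
there.

\medskip\noindent
\textit{The splitting.} The values just found give
$\psi_0(0)\psi_1'(0)=2J(0)^{-1}(1+O(\epsilon))$. Laplace's method at $x=a$
gives
\[
 \int_0^\infty\psi_0\psi_1=\frac1{4a^2}\sqrt{\frac\pi\omega}\,\big(1+O(a^{-1})\big).
\]
Inserting both in \eqref{eq:wronskian} at $x=0$ proves \eqref{eq:instanton}.

\medskip\noindent
\textit{The zeros.} Let $\langle\cdot\rangle$ denote the average over $x>0$
with weight $e^{-x^2/2}\psi_p$. The function $\Theta=\Phi+x^2/2$ has its
minimum at $b=(\Omega-1)/(2\kappa)=a+O(1)$. With $r=x-b\ge-b$,
\[
 \Theta(x)-\Theta(b)=\tfrac12\Omega r^2+\tfrac13\kappa r^3\ge\tfrac13\Omega r^2 .
\]
The region $|r|>1$ thus contributes exponentially little to every moment. For
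$|r|\le1$, \eqref{eq:fp} shows that the weight is proportional to
\[
 e^{-\Omega r^2/2}\Big[1-\frac{\kappa r^3}3-\frac r{a+b}
 +O\Big(r^6+\frac{r^2}{a^2}+\epsilon\Big)\Big].
\]
Since $a+b=\Omega/\kappa+O(1)$, Gaussian integration gives
\[
 \ell:=\langle x\rangle=b-\frac{2\kappa}{\Omega^2}+O(\Omega^{-3}),\qquad
 \langle|x-\ell|^q\rangle=O(\Omega^{-q/2})\quad(q=1,2,3).
\]

Put $k=\sqrt2y$. By \eqref{eq:B}, $G_0(iy)$ is proportional to
$\langle\cos kx\rangle$ and $G_1(iy)$ to $\langle\sin kx\rangle$, each with its
own weight. For $0\le k\ell\le(j+1)\pi$ we have $k=O(\Omega^{-1})$. In this
range
\[
 \langle\cos k(x-\ell)\rangle=1+O(\Omega^{-3}),\qquad
 \langle\sin k(x-\ell)\rangle=O(\Omega^{-9/2}),
\]
where the second estimate uses $|\sin u-u|\le|u|^3/6$. The continuous argument
$\theta(k)$ of $\langle e^{ikx}\rangle$ therefore satisfies
\[
 \theta(k)=k\ell+O(\Omega^{-9/2}),\qquad
 \theta'(k)=\Re\frac{\langle xe^{ikx}\rangle}{\langle e^{ikx}\rangle}
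 =\ell+O(\Omega^{-1/2})>0 .
\]
So $y_j$ is the solution of $\theta(\sqrt2y)=j\pi/2$, with $p=0$ for odd $j$
and $p=1$ for even $j$. It follows that
\[
 \frac{\pi j\sqrt\lambda}{y_j}=2\kappa\ell\big(1+O(\Omega^{-9/2})\big)
 =\Omega-1-\frac{8\lambda}{\Omega^2}+O(\Omega^{-3}),
\]
which is \eqref{eq:Lambda}. \qed

\end{document}
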